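# The Third-Derivative Hubble Parameter Dark Energy Model without a Power-Law Ansatz: Global Evolution, Phantom Divide and Scalar Field Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine the cosmic evolution produced by the Dark Energy (DE) density $\rho_D=3(\alpha\dddot H/H^2-\zeta\dot H\ddot H/H^3+\beta\ddot H/H+\gamma\dot H+\delta H^2)$. Earlier studies either imposed a power-law scale factor or chose $\zeta=\alpha$, which makes the Friedmann equation linear. We treat the nonlinear equation. For $0\le\zeta/\alpha<1$ and no interaction, we prove that whenever the matter era has a single growing mode, the solution in which DE grows out of it expands without bound and converges to an explicit final state. This is a power law, a de Sitter phase or a Big Rip for $\delta>1$, $\delta=1$ or $\delta<1$, respectively. The Equation of State (EoS) parameter never crosses $-1$ from below, whereas it can do so as soon as $\zeta>\alpha$. Under an explicit damping condition, we also prove convergence for every polynomial scale-free interaction that keeps the matter density non-negative. Finally, we decide when the tachyon, k-essence, quintessence, Yang–Mills (YM) and Nonlinear Electrodynamics (NLED) correspondences hold over the whole evolution.

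## 1. Introduction

Supernova observations show that the expansion of the Universe is accelerating [1]. A cosmological constant can produce this behavior, but its value is unexplained. Moreover, two-parameter fits to DESI, microwave background and supernova data favor a DE EoS parameter $\omega_D$ that was below $-1$ in the past and is above $-1$ today [2]. It is therefore important to know which evolutions of $\omega_D$ a dynamical model allows.

Holographic Dark Energy (HDE) ties the DE density to an infrared length [3]. Granda and Oliveros built this length from $H^2$ and $\dot H$ [4], and Chen and Jing added $\ddot H/H$ [5]. Recent work on second-derivative cut-offs includes [6,7]. Pasqua [8] went one order further, proposing

$$
\rho_D=3\left[\alpha\frac{\dddot H}{H^2}-\zeta\frac{\dot H\ddot H}{H^3}+\beta\frac{\ddot H}{H}+\gamma\dot H+\delta H^2\right]. \tag{1}
$$

In [9], he studied the case $\zeta=0$ with nine interactions and five field correspondences. Both papers assume $a\propto t^n$. As we show below, without interaction no accelerating power law containing matter solves the field equations.

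The closest later work is by Granda [10], who solved the non interacting case $\zeta=\alpha$ exactly. There, as in [4,5], the Friedmann equation is linear in $H^2$, and the future can be read from its characteristic exponents. For $\zeta\ne\alpha$ the equation is nonlinear, and we know of no global result for it.

Here we obtain such results for a range of $\zeta/\alpha$ that joins the model of [9] to that of [10]. We follow the solution from the matter era to its final state, without a small-parameter expansion. We also show that $\zeta=\alpha$ is the exact threshold for a phantom crossing in the direction suggested by [2]. The methods are classical: the invariance principle [11], and quadratic functionals that prevent solutions of third-order equations from vanishing, as in [12]. The functionals themselves are constructed here.

Section 2 fixes the framework. Section 3 contains the global analysis, first without and then with interaction. Section 4 deals with the field correspondences, and Section 5 gives our conclusions.

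## 2. Holographic Dark Energy Model in a Flat Universe

We consider a flat Friedmann–Lemaître–Robertson–Walker Universe with pressureless matter and DE, and we set $M_p=1$:

$$
3H^2=\rho_m+\rho_D,\qquad \dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_D+3H(1+\omega_D)\rho_D=-Q. \tag{2}
$$

The fractional densities are $\Omega_m=\rho_m/3H^2$ and $\Omega_D=1-\Omega_m$. A prime denotes $d/dx$ with $x=\ln a$. We use the variable $u=\dot H/H^2=-1-q$, where $q$ is the deceleration parameter.

We allow scale-free interactions $Q=9H^3g(\Omega_m)$, where $g$ is a polynomial with $g(0)\ge0$. This inequality keeps $\rho_m$ non-negative. The interactions $Q_1,\dots,Q_7$ of [9] correspond to

$$
g=d^2\Omega_m,\quad d^2\Omega_D,\quad d^2,\quad d_1^2\Omega_m+d_2^2\Omega_D,\quad d^2\Omega_m\Omega_D,\quad d^2\Omega_m^2,\quad d^2\Omega_D^2,
$$

with couplings in $[0,1)$. In $Q_8$ and $Q_9$ of [9] the coupling has the dimension of a density, and we do not treat them. The continuity equation for matter becomes

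$$
\Omega_m'=-(3+2u)\Omega_m+3g(\Omega_m). \tag{3}
$$

## 3. HDE Model with the Third Time Derivative of the Hubble Parameter

Let $\alpha\neq0$ and $\epsilon=1-\zeta/\alpha$, so that $\epsilon=1$ in [9] and $\epsilon=0$ in [10]. We always take $\epsilon>-2$. Since $\ddot H=H^3(u'+2u^2)$ and $\dddot H=H^4(u''+7uu'+6u^3)$, the Friedmann equation reads

$$
\alpha u''+[(7\alpha-\zeta)u+\beta]u'+P(u)+\Omega_m=0, \tag{4}
$$

where

$$
P(u)=(6\alpha-2\zeta)u^3+2\beta u^2+\gamma u+\delta-1. \tag{5}
$$

Eqs. (3) and (4) form a three-dimensional autonomous system. At a fixed point, $u$ is a zero of $(3+2u)P(u)+3g(-P(u))$. The first term has degree 4 and the degree of the second is a multiple of 3, so there are finitely many fixed points.

A power law has $u=-1/n$, and Eq. (4) then makes $\Omega_m$ constant. Power laws are therefore fixed points. For $Q=0$, Eq. (3) leaves only $n=2/3$ or $\rho_m=0$.

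**The matter era.** Let $(u_e,\Omega_e)$ be a decelerating fixed point, so $u_e<-1$, with $0<\Omega_e\le1$. We define

$$
s=u-u_e,\qquad Y=1-\frac{\Omega_m}{\Omega_e},
$$

$$
k=(6+\epsilon)u_e+\frac\beta\alpha,\qquad r=\frac{P_u(u_e)}\alpha,\qquad M=\frac{\Omega_e}\alpha,\qquad L=-4u_e.
$$

The system becomes

$$
s''+[(6+\epsilon)s+k]s'+(4+2\epsilon)s^3+(2k-\epsilon L)s^2+rs=MY, \tag{6}
$$

$$
Y'=2(1-Y)[s-\sigma(Y)],\qquad \sigma=\frac32\left[\frac{g(\Omega_m)}{\Omega_m}-\frac{g(\Omega_e)}{\Omega_e}\right]. \tag{7}
$$

With $\tau=2\sigma_Y(0)$, its characteristic polynomial at the origin is

$$
\chi(\mu)=(\mu+\tau)(\mu^2+k\mu+r)-2M.
$$

We call the fixed point a **regular matter era** if one mode grows and the other two decay, that is,

$$
\chi(\mu)=(\mu-\lambda)(\mu^2+p\mu+w),\qquad \lambda,p,w>0. \tag{8}
$$

In particular, $k+\tau=p-\lambda$. As in $\Lambda$CDM, such an era can end, and only one amplitude must be small for it to last long.

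The unstable manifold of a regular matter era is an analytic curve [13]. We call its branch with $Y>0$, along which the DE fraction starts to grow, the **history** of the model. It is unique up to the normalizations of $a$ and $H$. The other branch starts with a decreasing DE fraction, and has $\rho_D<0$ if $\Omega_e=1$.

**Adapted variables.** Suppose that $g=g_0+g_1\Omega_m$, which includes $Q=0$. Then $\tau=3g_0/\Omega_e$ and $2(1-Y)\sigma=\tau Y$. We introduce

$$
\eta=\frac{2s}{Y},\qquad \nu=\frac{s'}s+2s.
$$

Eq. (6) can be written as $(s\nu)'+[(2+\epsilon)s+k]s\nu-\epsilon Ls^2+rs=MY$. Hence

$$
Y'=Y[\eta(1-Y)-\tau],\qquad \eta'=\eta(\nu-\eta+\tau), \tag{9}
$$

$$
\begin{aligned}
\nu'&=\frac{2M}\eta-\nu^2-k\nu-r+\epsilon s(L-\nu)\\
&=\frac{2M}\eta-\frac{2M}{\lambda+\tau}+(\lambda-\nu)(\nu+p-\tau)+\epsilon s(L-\nu).
\end{aligned} \tag{10}
$$

Eliminating $\nu$, we obtain

$$
\eta''+(3\eta-2\tau+k+\epsilon s)\eta'+\chi(\eta-\tau)=\frac\epsilon2Y\eta^2(L+\tau-\eta). \tag{11}
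$$

At the start of the history, $s$ is analytic in $Y$, $Y'=\lambda Y+O(Y^2)$ and $\nu\to\lambda$. Eq. (11) then gives

$$
\eta=\lambda+\tau+\frac{\epsilon(\lambda+\tau)^2(L-\lambda)}{2(4\lambda^2+2p\lambda+w)}\,Y+O(Y^2). \tag{12}
$$

**An energy estimate.** Eq. (6) with $\xi=s$, and Eq. (11) with $\xi=\eta-\lambda-\tau$, both have the form

$$
\xi''+f\xi'+W_\xi(\xi)=Yh_\xi(\xi),\qquad W(0)=h(0)=0. \tag{13}
$$

Along the history, $\xi,\xi',Y\to0$ as $x\to-\infty$. Suppose that, on an interval $(-\infty,x_1)$,

$$
\xi\ne0,\qquad 0<Y<1,\qquad f>0,\qquad Y'[h(\xi)-b(Y)]\ge0, \tag{14}
$$

for some continuous function $b\ge0$ on $[0,1)$. Then

$$
J=\frac12\xi'^2+W-Yh+\int_0^Yb(y)\,dy
$$

satisfies $J'=-f\xi'^2-Y'(h-b)\le0$. Since $J(-\infty)=0$ and $\xi$ is not constant near $-\infty$, we have $J<0$. We will use two consequences.

**(a)** We have $\frac12\xi'^2+W-Yh\le J$, with $J$ negative and non-increasing. Hence $\xi$ stays away from zero as $x\to x_1$, and $\xi'$ is bounded as long as $\xi$ is.

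**(b)** Suppose that $x_1=\infty$, that $\xi$ is bounded, and that $f$ eventually lies between two positive constants. Suppose also that $W_\xi$ and $h_\xi$ have no common zero in the closure of the range of $\xi$. Then the history converges to a fixed point.

To see (b), note that $J$ is bounded below, so $\int^\infty\xi'^2dx<\infty$. As $\xi''$ is bounded, $\xi'\to0$. On each orbit in the limit set $\xi$ is thus constant, and Eq. (13) makes $Y$ constant too. The limit set is connected and consists of isolated fixed points, so it is a single point.

### 3.1 Non Interacting Case

We now take $Q=0$. Then $u_e=-3/2$, $\tau=0$, $L=6$ and

$$
\Omega_e=1-\delta+\frac32\gamma-\frac92\beta+\frac{27}4(3\alpha-\zeta).
$$

We first make the regularity condition explicit. Eq. (8) requires $2M=\lambda w>0$. Conversely, if $M>0$, then $\chi$ has a positive root $\lambda$ and factors as in Eq. (8), with $w>0$ and $p=k+\lambda$. If $k\ge0$, then $p>0$. If $k<0$, the identity $kr+2M=-\chi(-k)=p(w-k\lambda)$ determines the sign of $p$. A regular matter era therefore exists if and only if

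$$
\alpha>0,\qquad 0<\Omega_e\le1,\qquad\text{and either }k\ge0\text{ or }kr+2M>0. \tag{15}
$$

We assume Eq. (15) throughout this subsection. At fixed $\epsilon$, all values $\lambda,p,w>0$ and $0<\Omega_e\le1$ occur. Indeed, $\alpha=2\Omega_e/\lambda w$, and then $k=p-\lambda$, $r=w-p\lambda$ and $\Omega_e$ fix $\beta$, $\gamma$ and $\delta$ in turn.

#### 3.1.1 Global existence and convergence

If $\lambda=6$ or $\epsilon=0$, the history is simply $\eta=\nu=\lambda$. We now prove the following bounds for all $x$.

| Case | Parameters | $c$ | Bounds |
|---|---|---|---|
| A | $0<\epsilon\le1$, $\lambda<6$ | $(2\lambda+6)/3$ | $\lambda<\eta<c$, $\nu<c$ |
| B | $0<\epsilon\le1$, $\lambda>6$ | $(\lambda+6)/2$ | $c<\eta<\lambda$, $\nu>c$ |
| C | $-1/3\le\epsilon<0$, $3\le\lambda<6$ | $\lambda/2$ | $c<\eta<\lambda$, $\nu>c$ |

By Eq. (12), they hold at early times. Suppose that $x_1$ is the first point where one of them fails or the solution ceases to exist. The equation $Y'=\eta Y(1-Y)$ keeps $Y$ increasing and inside $(0,1)$. In Eq. (13) we have

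$$
W=\int_\lambda^\eta\chi(\mu)\,d\mu,\qquad h=\frac\epsilon2\int_\lambda^\eta\mu^2(6-\mu)\,d\mu,\qquad f=3\eta+p-\lambda+\epsilon s.
$$

In all three cases $h>0$. Also $f\ge\frac52\eta-\lambda+p>p$, because $s<\eta/2$ and $\eta>\lambda/2$. Thus Eq. (14) holds with $b=0$. By (a), the solution extends to $x_1$ and $\eta(x_1)\neq\lambda$.

Next, Eq. (9) gives

$$
(\eta-c)'+\eta(\eta-c)=\eta(\nu-c). \tag{16}
$$

The right-hand side has the same sign as $\eta-c$ before $x_1$, so $\eta(x_1)\ne c$.

The only remaining possibility is $\nu(x_1)=c$. In case A, $6-c=2(c-\lambda)$ and $2s<c$, so Eq. (10) gives

$$
\nu'(x_1)\le(c-\lambda)(2s-c-p)<0.
$$

In cases B and C, $|\epsilon(6-c)|\le\lambda-c$ and $s<\lambda/2\le c$, so

$$
\nu'(x_1)\ge(\lambda-c)(c+p-s)>0.
$$

Each sign contradicts a first arrival of $\nu$ at $c$. The bounds therefore hold for all $x$, and $Y\to1$. Since $\chi(6)\ne0$, (b) applies. Hence $\eta$ converges to a positive root $\eta_*$ of

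$$
F(\eta)=\chi(\eta)-\frac\epsilon2\eta^2(6-\eta)=\frac2\alpha P\!\left(\frac{\eta-3}2\right). \tag{17}
$$

#### 3.1.2 Monotonicity

We now show that $\eta'>0$ for all $x$ in case A with $\lambda\le4$. This holds even when the decaying modes oscillate. We define

$$
j=\frac{\eta'}{\eta^2}=\frac\nu\eta-1,\qquad E=1-Y,\qquad \theta=\frac6\eta-1,
$$

$$
\Psi=\frac\epsilon2Y\eta^3\left[E\theta j+\frac12(\theta-E)j^2-\frac13j^3\right].
$$

The function $\Psi$ is chosen so that $\Psi_j=\frac\epsilon2Y\eta^3(E+j)(\theta-j)=\epsilon s'(6-\nu)$. Differentiating $j$ and Eq. (10), we find

$$
j'=\frac{\nu'}\eta-\nu j,\qquad \nu''=-2Mj-(2\nu+k+\epsilon s)\nu'+\Psi_j.
$$

It follows that the functional

$$
I=\frac{\nu'^2}{2\eta}+Mj^2-\Psi \tag{18}
$$

satisfies

$$
I'+2\nu I=-\left(\frac j2+\frac{\nu+k+\epsilon s}\eta\right)\nu'^2-\left[\nu(2\Psi-j\Psi_j)+\partial\Psi\right], \tag{19}
$$

where $\partial\Psi$ is the $x$-derivative at fixed $j$. Using

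$$
(Y\eta^3)'=Y\eta^4(E+3j),\qquad E'=-\eta E(1-E),\qquad \theta'=-\eta(1+\theta)j,
$$

the last bracket in Eq. (19) equals $\frac\epsilon2Y\eta^4jB$, with

$$
B=E^2(2\theta-j)+Ej\left(\frac72\theta-\frac12-\frac{11}6j\right)+j^2\left(\theta-\frac16-\frac23j\right). \tag{20}
$$

The bounds of case A give $j<(c-\eta)/\eta<\theta/3$. For $\lambda\le4$ they also give $\eta<14/3$, that is, $\theta>2/7$. The three parentheses in Eq. (20) therefore exceed

$$
\frac53\theta,\qquad \frac{26}9\theta-\frac12,\qquad \frac79\theta-\frac16,
$$

which are all positive. While $j>0$, we also have $\nu+k>\lambda+k=p>0$, so Eq. (19) gives $I'+2\nu I<0$.

By Eq. (12), $j>0$ at early times. Moreover, $I\exp(2\int^x\nu\,dx)\to0$ as $x\to-\infty$. Hence $I<0$ up to and including any first zero of $j$. But Eq. (18) gives $I\ge0$ when $j=0$. We conclude that $j>0$ and $I<0$ for all $x$.

#### 3.1.3 The final state

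We now show that $\eta_*$ is the smallest positive root of $F$.

In cases B and C, and for $\lambda=6$, we have $\eta_*\le\lambda$. The claim follows because

$$
\frac F{\eta^2}=-(\lambda-\eta)\left(1+\frac p\eta+\frac w{\eta^2}\right)-\frac\epsilon2(6-\eta)
$$

is strictly increasing on $(0,\lambda]$.

In case A, $F<0$ on $(0,\lambda]$. If $\lambda>4$, then $F$ is increasing beyond $\lambda$, so its positive root is unique.

If $\lambda\le4$, suppose that $\eta$ reaches the smallest positive root at a finite $x$. Set $G=(2\eta+k+\epsilon s)/\eta$, which exceeds 1. At that point $F=0$, and Eq. (10) gives

$$
\nu'=-\eta^2\left(\frac\epsilon2E\theta+Gj+j^2\right).
$$

At the smallest root we also have $\eta F_\eta-F\ge0$, which reads

$$
\frac\epsilon2\eta^3\theta-2M\le\eta^2\left(2\eta+k+\frac\epsilon2\eta\right).
$$

Multiplying by $Y<1$ and using $M>0$, we get $\frac\epsilon2Y\eta^3\theta-2M\le\eta^3G$. Therefore

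$$
\Psi-Mj^2\le\frac{\eta^3}2\left(\epsilon E\theta j+Gj^2\right)\le\frac{\nu'^2}{2\eta}.
$$

This contradicts $I<0$ and proves the claim.

We next locate $\eta_*$. Since $F(0)<0$ and $F(3)=2(\delta-1)/\alpha$, we have $\eta_*<3$ when $\delta>1$.

When $\delta\le1$, $F$ has a root in $[3,\infty)$. This root is simple and is the only positive one. Otherwise all three roots would be positive, because their product is positive. Their elementary symmetric functions would satisfy $S_1>3$ and $S_1S_2\ge9S_3$. The coefficients of $F$ would then give

$$
k=3\epsilon-\left(1+\frac\epsilon2\right)S_1<-\frac{S_1}2,\qquad kr+2M=\left(1+\frac\epsilon2\right)(kS_2+S_3)<0,
$$

in contradiction with Eq. (15). Thus $u_*=(\eta_*-3)/2$ has the sign of $1-\delta$.

The eigenvalues at the final point are $-\eta_*$ and the roots of $\mu^2+f\mu+F_\eta(\eta_*)$. The point therefore attracts exponentially whenever the root is simple. In particular, for $\delta=1$ the integral $\ln H=\int u\,dx$ converges. For $\delta\ne1$, the behavior of $H$ follows from $d(H^{-1})/dt=-u\to-u_*$. We have proved the following.

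> **Result 1.** Let $Q=0$ and $0\le\zeta/\alpha<1$. A regular matter era exists exactly when Eq. (15) holds. In that case the history exists for all $a>0$, $\Omega_m$ decreases strictly to zero, and $\dot H/H^2$ tends to the smallest root $u_*>-3/2$ of $P$. Moreover:
>
> - If $\delta>1$, then $Ht\to n=-1/u_*$. We have $n>1$ exactly when $P<0$ on $[-3/2,-1]$.
> - If $\delta=1$, then $H$ tends to a positive constant.
> - If $\delta<1$, then $a$ and $H$ diverge at a finite time.

The power law assumed in [9] thus appears as a late-time limit for $\delta>1$, with its index fixed by the parameters.

Since $[\ln(Y/(1-Y))]'=\eta$, the expansion rate at redshift $z$ is

$$
\frac{H^2}{H_0^2}=\frac{\Omega_{m0}}{\Omega_e}(1+z)^3+\left(1-\frac{\Omega_{m0}}{\Omega_e}\right)(1+z)^{3-\bar\eta},
$$

where $\bar\eta$ is the mean of $\eta$ over $x$ between that redshift and today. As $\bar\eta$ lies between $\lambda$ and $c$, this gives explicit upper and lower bounds on $H(z)$.

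#### 3.1.4 The EoS parameter

We now derive the behavior of $\omega_D$ for $0<\epsilon\le1$. Eq. (2) gives $\omega_D\Omega_D=-2s/3$. Hence $v=-3\omega_D$ satisfies

$$
v=\frac{\eta Y}{1-\Omega_e+\Omega_eY}\in(0,\eta],\qquad v'=v(\nu-v). \tag{21}
$$

In the far past, $\omega_D\to0$ if $\Omega_e<1$, and $\omega_D\to-\lambda/3$ if $\Omega_e=1$. In the future, $\omega_D\to-\eta_*/3$.

For $\lambda\le4$ we have shown that $\nu>\eta\ge v$, so $v'>0$ always. For $\lambda\ge6$ we have $\nu\ge6$.

For $4<\lambda<6$, we use $J<0$ together with $\chi(\mu)\ge\mu^2(\mu-\lambda)$ for $\mu\ge\lambda$:

$$
\frac12\eta^2(\nu-\eta)^2<Yh-W\le\frac32\int_\lambda^\eta\mu^2(c-\mu)\,d\mu\le\frac34\eta^2(c-\lambda)^2.
$$

Here $c-\lambda<2/3$, so $|\nu-\eta|<1$ and $\nu>3$.

In every case, therefore, $v'>0$ whenever $v=3$. If $\delta\ge1$, then $\lambda<\eta_*\le3$, and $\eta$ increases to $\eta_*$. This gives our second result.

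> **Result 2.** Along every history of Result 1, $\omega_D$ never crosses $-1$ from below. It is strictly decreasing if $\lambda\le4$, which includes all cases with $\delta\ge1$.
>
> - If $\delta\ge1$, then $-1<\omega_D<0$ at all times.
> - If $\delta<1$, then $\omega_D$ crosses $-1$ exactly once, from above. The only exception is $\Omega_e=1$ with $\lambda\ge3$, where $\omega_D<-1$ at all times.

For example, take $\zeta=0$ and $(\alpha,\beta,\gamma,\delta)=(2/15,\,8/5,\,11/3,\,1)$. Then $\Omega_e=1$ and $\chi=(\mu-5/2)(\mu^2+4\mu+6)$. The EoS parameter falls monotonically from $-5/6$ to $-1$.

#### 3.1.5 Crossing for $\zeta>\alpha$

We now show that the upper limit on $\zeta/\alpha$ is sharp. For $\epsilon=0$ we have $\nu=\eta\ge v$, so there is still no crossing from below.

In case C, take $\Omega_e=1$ and $\lambda>3$, so that $\omega_D$ starts below $-1$. It ends above $-1$ when $F(3)>0$, that is, when

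$$
(\lambda-3)(9+3p+w)<\frac{27}2|\epsilon|.
$$

This is the condition $\delta>1$, and it holds for all $\lambda$ close enough to 3.

> **Result 3.** Let $Q=0$ and $1<\zeta/\alpha\le4/3$. Every history with $\Omega_e=1$, $3<\lambda<6$ and $\delta>1$ exists for all $a>0$, has $\rho_D>0$, and passes from $\omega_D<-1$ to $\omega_D>-1$. Such histories exist for every ratio $\zeta/\alpha$ in this range.

### 3.2 First Interacting Case

We now consider $Q_1=3d^2H\rho_m$ and set $\kappa=1-d^2$. In the variables $\kappa x$ and $u/\kappa$, Eqs. (3) and (4) become the non interacting equations with parameters

$$
(\kappa^3\alpha,\ \kappa^3\zeta,\ \kappa^2\beta,\ \kappa\gamma,\ \delta).
$$

Result 1 therefore applies to the rescaled system. The history tends to the smallest root $u_*>-3\kappa/2$ of $P$, and the sign of $\delta-1$ again selects the fate.

### 3.3 Second, Third and Fourth Interacting Cases

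We now consider $g=g_0+g_1\Omega_m$ with $g_0>0$ and $g_1\ge-1$, which covers $Q_2$, $Q_3$ and $Q_4$. We assume $\alpha>0$, $0<\epsilon\le1$ and a regular matter era with $\lambda<L$. Eq. (3) gives $\tau=3+2u_e-3g_1<4<L$.

We claim that, for all $x$,

$$
\lambda+\tau<\eta<L+\tau,\qquad \nu<L.
$$

These bounds hold at early times by Eq. (12). As long as they hold, Eq. (9) keeps $0<Y<1$, we have $f>2\lambda+p$, and

$$
h=\frac\epsilon2\int_{\lambda+\tau}^\eta\mu^2(L+\tau-\mu)\,d\mu
$$

is increasing in $\eta$.

Let $b(Y)$ be the value of $h$ at the point of $[\lambda+\tau,L+\tau]$ nearest to $\tau/(1-Y)$. Since $Y'$ has the sign of $\eta-\tau/(1-Y)$, Eq. (14) holds. By (a), the solution cannot blow up and $\eta$ cannot return to $\lambda+\tau$.

As in Eq. (16), the identity $(\eta-L-\tau)'+\eta(\eta-L-\tau)=\eta(\nu-L)$ prevents $\eta$ from reaching $L+\tau$. Finally, at $\nu=L$, Eq. (10) gives $\nu'\le(\lambda-L)(L+p-\tau)<0$. This proves the claim.

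Since $\chi(L)\neq0$, (b) gives convergence. The inequality $Y'\ge Y[\lambda-(\lambda+\tau)Y]$ excludes $Y\to0$, so the limit has $Y_*=1-\tau/\eta_*$ and $s_*=(\eta_*-\tau)/2$.

> **Result 4.** Under these assumptions, the history exists for all $a>0$ and converges to a scaling solution with
> $$
> \frac{3g_0}{L+\tau}\le\Omega_{m*}\le\frac{3g_0}{\lambda+\tau},\qquad q_*\le q_e-\frac\lambda2,
> $$
> where $q_e=-1-u_e$.

For $Q\ge0$ we have $q_e\le1/2$. If also $\lambda>1$, the final state accelerates and keeps a nonzero matter fraction.

### 3.4 Fifth, Sixth, Seventh and General Interacting Cases

We now allow any polynomial $g$ with $g(0)\ge0$. We assume $\alpha>0$, a regular matter era and $k\ge0$.

Since $\chi(-\tau)=-2M<0$, we have $\lambda+\tau>0$. The history therefore starts with $s\simeq(\lambda+\tau)Y/2>0$. We apply the energy estimate to Eq. (6), with

$$
\xi=s,\qquad f=(6+\epsilon)s+k,\qquad h=Ms,\qquad b=M\max(\sigma,0).
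$$

While $s>0$ and $0<Y<1$, we have $f>0$, and Eq. (7) gives

$$
Y'(h-b)=2M(1-Y)(s-\sigma)\,[s-\max(\sigma,0)]\ge0.
$$

Hence Eq. (14) holds. The function $W$ is a quartic with positive leading coefficient, so $J<0$ bounds $s$ and $s'$. By (a), $s$ also stays away from zero.

The boundary $Y=0$ cannot be reached, because $Y'=2s>0$ there. The boundary $Y=1$ is $\Omega_m=0$, where $\Omega_m'=3g(0)$. It is either invariant or crossed only toward positive $\Omega_m$, so it cannot be reached either. The solution is thus global, and (b) applies because $h_\xi=M\neq0$.

> **Result 5.** Let $\alpha>0$ and $\zeta<3\alpha$, and let $g$ be any polynomial with $g(0)\ge0$. Suppose that a regular matter era satisfies
> $$
> \beta\ge(7\alpha-\zeta)(1+q_e).
> $$
> Then its history exists for all $a>0$, satisfies $q<q_e$ and $0<\Omega_m<\Omega_e$, and converges to a fixed point with $q_*<q_e$.

For the model of [9], the single inequality $\beta\ge21\alpha/2$ ensures this damping condition for all of $Q_1,\dots,Q_7$. It is automatic if $\delta\ge0$ and $\rho_D$ vanishes for both $a\propto t^{2/3}$ and $a\propto t^{1/2}$, as Granda requires in the linear model [10]. Indeed, $P(-3/2)=P(-2)=-1$ gives $\beta=21\alpha/2+\delta/6$ when $\zeta=0$.

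## 4. Reconstruction of Scalar Field Models

In this Section we determine which of the five correspondences of [9] hold along an entire history of Result 1. We use the field densities and pressures given there. For the three scalar fields, $\dot\phi\ne0$ makes the reconstructed functions of $\phi$ single valued, and the field equation then follows from energy conservation.

### 4.1 The Tachyon Scalar Field Model

The correspondence requires $\dot\phi^2=1+\omega_D$ and $V=\rho_D\sqrt{-\omega_D}$. By Result 2, it holds throughout the history with a real field if and only if $\delta\ge1$.

For $\delta>1$, Result 1 gives $V\phi^2\to2n\sqrt{1-2/(3n)}$. The inverse-square potential of [9] is thus the late-time limit of the full potential.

### 4.2 The K-essence Scalar Field Model

For the Lagrangian $U(\phi)(K^2-K)$ with $K=\dot\phi^2/2$, we find

$$
K=\frac{1-\omega_D}{1-3\omega_D},\qquad U=\frac{\rho_D}{K(3K-1)},\qquad c_s^2=\frac{1+\omega_D}{5-3\omega_D}.
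$$

Since $\omega_D<0$, we have $1/3<K<1$, so the correspondence always exists. The squared sound speed $c_s^2$ is positive at all times if and only if $\delta\ge1$.

### 4.3 The Quintessence Scalar Field Model

Here $\dot\phi^2=(1+\omega_D)\rho_D$ and $V=(1-\omega_D)\rho_D/2$. A real field again exists throughout if and only if $\delta\ge1$. Its EoS parameter then always decreases, so it is a freezing field in the terminology of [14].

For $\delta>1$, we have $\phi'^2\to2/n$. Choosing $\dot\phi>0$, we obtain $(\ln V)/\phi\to-\sqrt{2/n}$.

### 4.4 The Yang–Mills and Nonlinear Electrodynamics Models

These models contain no free function. Eliminating the field strength between the density and the EoS parameter gives

$$
\rho_{YM}\propto\frac{1}{1-3\omega_D}\exp\left(\frac4{1-3\omega_D}\right),\qquad \rho_{NLED}\propto\frac{1-3\omega_D}{(5-3\omega_D)^2},
$$

with constant prefactors. Along the history $\omega_D$ is negative and bounded, so either correspondence would make $\ln\rho_D$ bounded.

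Since $(\ln\rho_D)'=-3(1+\omega_D)$, both limits of $\omega_D$ would have to equal $-1$. The past limit equals $-1$ only if $\Omega_e=1$ and $\lambda=3$, and then $\omega_D$ is strictly decreasing. Therefore neither model reproduces both the density and the pressure of any history of Result 1. Matching the EoS parameter alone, as in [9], is not sufficient.

## 5. Conclusions

We have replaced the power-law assumption of [8,9] by a global analysis of the nonlinear Friedmann equation. Without interaction and for $0\le\zeta/\alpha<1$, the existence of a regular matter era is enough to determine the future of its history. The final state is the first root of the cubic $P$ above $-3/2$, and its type depends only on the sign of $\delta-1$. The same sign decides whether a tachyon, a quintessence field or a k-essence field with positive $c_s^2$ can describe the whole evolution. The YM and NLED fields never can.

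These histories cannot cross the phantom divide in the direction favored by the fits of [2]. The crossing becomes possible immediately beyond the linear model $\zeta=\alpha$ of [10].

For $Q_1$ the classification of fates carries over unchanged. For the other polynomial interactions we proved convergence under sufficient conditions, which we do not claim to be necessary. Our results concern the flat background. Perturbations, fits to data, matter eras with several growing modes and the dimensionful interactions $Q_8$ and $Q_9$ remain to be studied.
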